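\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Cic}{C^{\infty}_{c}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Ball}{\operatorname{Ball}}

\begin{document}

\title[A short proof of the Euler--Poincar\'e formulae]
{A short proof of the Euler--Poincar\'e formulae\\ for positive depth Bernstein projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $r>0$, Moy and Savin split the depth $r$ Bernstein projector of a quasisimple $p$-adic group into orthogonal idempotents. These are indexed by associate classes of cuspidal characters of Moy--Prasad quotients, and each is an Euler--Poincar\'e sum over the building. We give a short proof, which treats split and nonsplit groups together and does not assume the formula of Bezrukavnikov--Kazhdan--Varshavsky. It rests on one operation, pushing a facet towards a base point, and one inequality in barycentric coordinates.
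\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a non-archimedean local field, let $\mathbf G$ be a connected absolutely quasisimple $k$-group, and put $G=\mathbf G(k)$. The Bernstein center of $G$ is the convolution algebra of the distributions $\bD$ that are invariant under conjugation and essentially compact, which means that $\bD\star f\in\Cic(G)$ for all $f\in\Cic(G)$. Such a distribution acts by a scalar on each irreducible smooth representation, and is determined by these scalars \cite{BD}. Moy and Prasad \cite{MPa,MPb} attach compact open subgroups $G_{x,r}\supset G_{x,r^+}$ to each point $x$ of the Bruhat--Tits building $\cB$. An irreducible representation has depth at most $r$ if it has a nonzero vector fixed by some $G_{x,r^+}$. The projector $P_{\le r}$ is the element of the center that acts by $1$ on these representations and by $0$ on the other irreducible ones.

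When $r\in\frac1N\bN$, the two groups are constant on the facets $F$ of a subdivision $\cB_N$ of $\cB$. Write $e_F$ for the idempotent of $G_{F,r^+}$. Building on work of Meyer--Solleveld \cite{MeS}, Bezrukavnikov--Kazhdan--Varshavsky \cite{BKVb} proved that
\begin{equation}\label{bkv}
P_{\le r}=\sum_{F\subset\cB_N}(-1)^{\dim F}e_F .
\end{equation}
Barbasch--Ciubotaru--Moy \cite{BCM} decomposed this formula for $r=0$, and Moy--Savin \cite{MoS} did so for $r>0$. In the latter case each associate class $\cC$ of cuspidal characters of the groups $G_{F,r}/G_{F,r^+}$ determines summands $e^{\cC}_F$ of the $e_F$. The main theorem of \cite{MoS} says that the sums
\[
\bD^{\cC}=\sum_{F\subset\cB_N}(-1)^{\dim F}e^{\cC}_F
\]
are orthogonal idempotents of the Bernstein center, that they add up to $P_{\le r}$, and that $\bD^{\cC}\star e_F=e^{\cC}_F$.

Our aim is a short proof of that theorem (Theorem \ref{main}), using only the basic properties of buildings and Moy--Prasad groups. Formula \eqref{bkv} is proved along the way. Fix a point $x$. Moving a point of a facet $F$ slightly towards $x$ brings it into a facet $F^x$. The facets $F$ with a given $F^x=D$ are certain faces of $D$, and we pair them by adding or deleting \emph{the vertex of $D$ at which $x$ has its largest barycentric coordinate}. If $x\notin D$, the two terms of each pair cancel against the idempotent of $G_{x,s^+}$ as soon as the distance from $x$ to $D$ is at least a constant times $s-r$. For large $s$ this gives essential compactness. For $s=r$ it computes $\bD^{\cC}\star e_F$, and the rest is formal.

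\medskip

Cutting the building into intervals of faces and cancelling in pairs is common to the earlier proofs. In \cite{MoS} the pairing comes from a proposition on sectors and systems of simple roots. Further arguments there compare the balls about adjacent chambers and compute $\bD^{\cC}\star e_F$. In \cite[\S\S4--5]{BKVb} the sums run over convex subcomplexes, and the intervals are the fibers of a minimal face map that depends on $s$.

The argument closest to ours is that of Bhattacharya--Chen \cite[\S2.1]{BCa}, which follows \cite{BKVa} and concerns split simply connected groups at integral depth. They later extended their result to split reductive groups and rational depth \cite{BCb}. For chambers, our inequality \eqref{ineq} is their expansion of an affine root in simple affine roots. The use of an arbitrary compatible system is also theirs. Their argument is an induction over Schubert cells, and it needs a separate lemma \cite[Lemma 4.2.2]{BKVa} for the finiteness of the set of exceptional cells.

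The simplifications made here are the following.
\begin{itemize}
\item[(i)] With the choice of the largest coordinate, finiteness is the triangle inequality. No Weyl group, Bruhat order or induction is needed.
\item[(ii)] The cancellation works for every subcomplex that is star-shaped about $x$. This covers both the balls of \cite{MoS} and the convex subcomplexes of \cite{BKVb}, so that independence of the base chamber and $G$-invariance follow at once.
\item[(iii)] The operation $F\mapsto F^x$ also gives the uniqueness of cuspidal support. This replaces the Iwahori factorizations and the convolution calculus of \cite[\S\S2--3]{MoS}.
\end{itemize}

Section \ref{prelim} fixes notation and introduces $F^x$. Section \ref{characters} constructs the idempotents $e^{\cC}_F$. Section \ref{key} proves the cancellation, and Section \ref{sums} deduces the main theorem. Nonsplit groups need no separate treatment.

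\section{The refined building}\label{prelim}

\subsection{Notation and standard facts}

The facts in this subsection are in \cite{BT}, \cite[\S\S1--2]{T} and \cite{MPa,MPb}; see also the account in \cite[\S\S2--3]{BKVb}.

The building $\cB$ is a locally finite simplicial complex, say of dimension $\ell$, with a $G$-invariant metric $d$. Any two facets lie in an apartment. The unique geodesic $[x,y]$ is the straight segment in any apartment containing $x$ and $y$. An apartment $\cA$ carries a set $\Psi$ of affine roots, whose zero sets are the walls and whose gradients form a root system, possibly nonreduced. The set $\Psi$ is stable under adding integers, and $\Psi/\bZ$ is finite. The affine root group $U_\psi$ fixes a point $y\in\cA$ if and only if $\psi(y)\ge0$.

For $t>0$, the groups $G_{x,t}$ form a decreasing basis of compact open neighborhoods of $1$, and they preserve the types of the vertices of $\cB$. They satisfy $gG_{x,t}g^{-1}=G_{gx,t}$ and $[G_{x,t},G_{x,t}]\subset G_{x,2t}$. Put $G_{x,t^+}=\bigcup_{t'>t}G_{x,t'}$. For $x\in\cA$,
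\begin{equation}\label{gen}
G_{x,t}=\langle Z_t,\ U_\psi : \psi(x)\ge t\rangle,\qquad
G_{x,t^+}=\langle Z_{t^+},\ U_\psi : \psi(x)>t\rangle .
\end{equation}
Here $Z_t$ and $Z_{t^+}$ lie in the centralizer of the split torus of $\cA$, and do not depend on $x\in\cA$.

Fix a Haar measure on $G$. For a compact open subgroup $J$, put $e_J=\meas(J)^{-1}1_J$.

\subsection{Refinement}

Fix $N\ge1$ and a positive $r\in\frac1N\bZ$. In each apartment, scale the arrangement of walls by $1/N$ about a special vertex. Equivalently, insert $N-1$ equally spaced hyperplanes between any two consecutive parallel walls. This gives a locally finite, $G$-invariant simplicial subdivision $\cB_N$ of $\cB$. The group $G$ has finitely many orbits on the pairs consisting of an apartment and one of its facets in $\cB_N$.

From now on, walls, facets, vertices and chambers are those of $\cB_N$. Facets are open simplices, and $E\preceq F$ means that $E$ lies in the closure of $F$. Subcomplexes are closed and nonempty.

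For $\psi\in\Psi$, the hyperplanes $\psi=0$ and $\psi=1$ are walls of $\cB$, so $\psi=r$ is a wall of $\cB_N$. Hence \emph{$\psi-r$ has constant sign on each facet of $\cA$}. By \eqref{gen}, the groups $G_{x,r}$ and $G_{x,r^+}$ depend only on the facet $F$ containing $x$, and
\begin{equation}\label{chain}
G_{E,r^+}\subset G_{F,r^+}\subset G_{F,r}\subset G_{E,r}\qquad\text{for }E\preceq F .
\end{equation}
Since $r>0$, the quotient $G_{E,r}/G_{E,r^+}$ is a finite abelian group. We write $e_F$ for $e_{G_{F,r^+}}$.

\subsection{Pushing a facet towards a point}

Let $x\in\cB$, let $F$ be a facet, and let $y\in F$. For all small $\tau>0$, the point $(1-\tau)y+\tau x$ of $[y,x]$ lies in one and the same facet $F^x\succeq F$. In an apartment containing $F$ and $x$, this point has the position of $x$ relative to the walls containing $F$, and the position of $F$ relative to the other walls. So $F^x$ does not depend on $y$. (It is Tits' projection to $F$ of the facet containing $x$.)

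\begin{lemma}\label{fiber}
Let $D=F^x$, and choose an apartment containing $D$ and $x$.
\begin{itemize}
\item[(i)] The point $x$ lies in the affine span of $D$. Thus $x=\sum_u\lambda_u u$ with $\sum_u\lambda_u=1$, where $u$ runs over the vertices of $D$.
\item[(ii)] A facet $E$ satisfies $E^x=D$ if and only if $E\preceq D$ and every $u$ with $\lambda_u\le0$ is a vertex of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
The affine span of $D$ contains $y$ and $(1-\tau)y+\tau x$, so it contains $x$. For (ii), $E\preceq D$ is clearly necessary. Given this, take $z=\sum\mu_u u$ in $E$, so that $\mu_u>0$ at the vertices of $E$ and $\mu_u=0$ elsewhere. Then $E^x=D$ means that $(1-\tau)\mu_u+\tau\lambda_u>0$ for all $u$ and all small $\tau>0$. This holds exactly when $\mu_u>0$ for every $u$ with $\lambda_u\le0$.
\end{proof}

\subsection{Star-shaped subcomplexes}

A subcomplex $\Sigma$ is \emph{star-shaped about $x$} if $[x,y]\subset\Sigma$ for all $y\in\Sigma$. In that case
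\begin{equation}\label{star}
F\subset\Sigma\iff F^x\subset\Sigma .
\end{equation}
A convex subcomplex is star-shaped about each of its points.

For a chamber $C_0$, let $\Ball(C_0,m)$ be the union of the closures of the chambers that are separated from $C_0$ by at most $m$ walls, counted in an apartment containing both chambers. These finite subcomplexes exhaust $\cB$, and they are the ones used in \cite{MoS} to define $\bD^{\cC}$. Part (ii) of the next lemma is well known; compare \cite{MeS}.

\begin{lemma}\label{exhaust}
\leavevmode
\begin{itemize}
\item[(i)] $\Ball(C_0,m)$ is star-shaped about every $x\in C_0$.
\item[(ii)] Every bounded subset of $\cB$ lies in a finite convex subcomplex.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y$ lie in the closure of a chamber $C$ of the ball, and work in an apartment containing $C_0$ and $C$. Since $x$ is on no wall, all but finitely many points of $[x,y]$ lie in chambers. A wall separating one of these chambers from $C_0$ strictly separates $y$ from $x$, and so separates $C$ from $C_0$. These chambers are therefore in the ball, and so is $[x,y]$.

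(ii) The fixed point set of $G_{x,t}$ is convex. It is a subcomplex because $G_{x,t}$ preserves types. It contains the given bounded set for large $t$, since the pointwise stabilizer of a facet is open. Let $y$ be a fixed point, and take an apartment containing $x$ and $y$. Each root $\alpha$ is the gradient of some $\psi\in\Psi$ with $t\le\psi(x)<t+1$. As $U_\psi$ fixes $y$, we have $\psi(y)\ge0$, and so $\alpha(y-x)>-t-1$. This bounds $d(x,y)$, so the subcomplex is finite.
\end{proof}

\section{Characters of $G_{E,r}/G_{E,r^+}$}\label{characters}

\subsection{Cuspidal pairs}

The definitions in this section are those of \cite[\S3]{MoS}. A \emph{pair} $(E,\chi)$ consists of a facet $E$ and a character $\chi$ of $G_{E,r}$ trivial on $G_{E,r^+}$. Put
\[
\cF(E,\chi)=\{\,F\succeq E : \chi\text{ is trivial on }G_{F,r^+}\,\}.
\]
For $F$ in this finite set, the restriction $\chi_F$ of $\chi$ to $G_{F,r}$ gives a pair $(F,\chi_F)$, from which $(E,\chi)$ is said to be \emph{inflated}. The pair $(E,\chi)$ is \emph{cuspidal} if $\cF(E,\chi)=\{E\}$. Thus $(F,\chi_F)$ is cuspidal exactly when $F$ is maximal in $\cF(E,\chi)$.

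Two facets $F_1,F_2$ are \emph{aligned} if they have the same affine span in an apartment containing both. The quotients $G_{F_i,r}/G_{F_i,r^+}$ are then canonically identified through $G_{F_1,r}\cap G_{F_2,r}$, which maps onto both. We say that pairs $(F_1,\chi_1)$ and $(F_2,\chi_2)$ \emph{match} if the facets are aligned and the characters agree on this intersection.

The \emph{associate classes} are the classes of cuspidal pairs under the equivalence relation generated by matching and $G$-conjugation. (In \cite{MoS} two cuspidal pairs are associate when a conjugate of one matches the other, and this relation is shown to be transitive. The classes are the same, and we do not use the transitivity.) There are finitely many associate classes, since $G$ has finitely many orbits of pairs.

\begin{lemma}\label{support}
If $F_1$ and $F_2$ are maximal in $\cF(E,\chi)$, then $(F_1,\chi_{F_1})$ and $(F_2,\chi_{F_2})$ match.
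\end{lemma}

\begin{proof}
Work in an apartment containing $F_1$ and $F_2$. Take $x\in F_2$, and put $D=F_1^x$. The facet $D$ meets a segment from $F_1$ to $x$. An affine root that exceeds $r$ on $D$ exceeds $r$ at an endpoint of this segment, and hence on $F_1$ or on $F_2$. By \eqref{gen},
\[
G_{D,r^+}\subset\langle G_{F_1,r^+},\,G_{F_2,r^+}\rangle\subset\ker\chi .
\]
Maximality gives $D=F_1$, so $x$ lies in the affine span of $F_1$ by Lemma \ref{fiber}(i). Thus $F_2$ lies in the span of $F_1$, and by symmetry the two facets are aligned. The characters agree on the intersection because both are restrictions of $\chi$.
\end{proof}

Every pair $(E,\chi)$ therefore has a well-defined \emph{class} $\cC(E,\chi)$: the associate class of any cuspidal pair from which it is inflated. Conjugate pairs have the same class. Moreover,
\begin{equation}\label{sameclass}
\cC(F,\chi_F)=\cC(E,\chi)\qquad\text{for }F\in\cF(E,\chi),
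\end{equation}
because a maximal element of $\cF(E,\chi)$ above $F$ computes both sides.

\subsection{The idempotents of an associate class}

Let $e_{E,\chi}$ be the function $\meas(G_{E,r})^{-1}\chi$, extended by zero to $G$. For fixed $E$ these are orthogonal idempotents with sum $e_E$. For an associate class $\cC$, put
\[
e^{\cC}_E=\sum_{\chi\,:\ \cC(E,\chi)=\cC}e_{E,\chi},
\]
an empty sum being zero. Conjugation by $g\in G$ carries $e^{\cC}_E$ to $e^{\cC}_{gE}$. For fixed $E$, the $e^{\cC}_E$ are again orthogonal idempotents with sum $e_E$.

\begin{lemma}\label{compat}
If $E\preceq F$, then $e_F\star e^{\cC}_E=e^{\cC}_F$.
\end{lemma}

\begin{proof}
The convolution $e_F\star e_{E,\chi}$ is $e_{E,\chi}$ if $F\in\cF(E,\chi)$, and is zero otherwise. For a pair $(F,\phi)$, Fourier inversion on $G_{E,r}/G_{E,r^+}$ shows that $e_{F,\phi}$ is the sum of the $e_{E,\chi}$ over the $\chi$ that extend $\phi$. By \eqref{sameclass}, all these $\chi$ have the class of $(F,\phi)$. Now sum over the $\phi$ of class $\cC$.
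\end{proof}

\section{A cancellation proposition}\label{key}

In this section $(h_F)$ is any family in $\Cic(G)$, indexed by the facets, that is \emph{compatible}:
\[
e_F\star h_E=h_F\qquad\text{whenever }E\preceq F\text{ (including }E=F).
\]
For a finite subcomplex $\Sigma$, put
\[
S_\Sigma=\sum_{F\subset\Sigma}(-1)^{\dim F}h_F .
\]

Let $\delta>0$ bound the lengths of the edges of $\cB_N$. Let $\varepsilon>0$ be a lower bound for the positive numbers of the form $\psi(v)-r$, where $v$ is a vertex and $\psi$ is an affine root of an apartment containing $v$. Such bounds exist by the finiteness statements of Section \ref{prelim}. Put
\[
c=\frac{\varepsilon}{(\ell+1)^2\,\delta}.
\]

\begin{prop}\label{cancel}
Let $x\in\cB$, $s\ge r$ and $J=G_{x,s^+}$. Let $D$ be a facet of the form $F^x$, with $x\notin D$ and $c\,d(x,D)\ge s-r$. Then
\[
e_J\star\sum_{E\,:\ E^x=D}(-1)^{\dim E}h_E=0 .
\]
\end{prop}

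\begin{proof}
Work in an apartment containing $x$ and $D$, and write $x=\sum\lambda_u u$ as in Lemma \ref{fiber}. Choose a vertex $v$ of $D$ with $\lambda_v$ maximal. Since there are at most $\ell+1$ coordinates and their sum is $1$, we have $\lambda_v>0$ and $-\ell\lambda_v<\lambda_u\le\lambda_v$ for all $u$. Hence
\begin{equation}\label{far}
d(x,D)\le d(x,v)\le\sum_u|\lambda_u|\,d(u,v)<(\ell+1)^2\delta\,\lambda_v .
\end{equation}

As $x\notin D$, some $\lambda_u$ is at most $0$, so $v$ is never the only vertex of a facet in the sum. By Lemma \ref{fiber}(ii), these facets therefore fall into pairs $E\preceq E'$, where $E'$ has the vertices of $E$ and the one further vertex $v$. The two terms have opposite signs, so it suffices to prove that $e_J\star h_{E'}=e_J\star h_E$.

Let $\psi$ be an affine root that exceeds $r$ on $E'$ but not on $E$. Since $\psi-r$ has constant sign on facets, $\psi\ge r$ on the closure of $D$, $\psi=r$ on $E$, and $\psi(v)>r$. Every $u$ with $\lambda_u\le0$ is a vertex of $E$, so no term of the following sum is negative:
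\begin{equation}\label{ineq}
\psi(x)-r=\sum_u\lambda_u\,(\psi(u)-r)\ \ge\ \lambda_v\,(\psi(v)-r)\ \ge\ \varepsilon\lambda_v .
\end{equation}
By \eqref{far}, $\varepsilon\lambda_v>c\,d(x,D)\ge s-r$. Thus $\psi(x)>s$, and $U_\psi\subset J$.

It follows from \eqref{gen} that $G_{E',r^+}$ is generated by $G_{E,r^+}$ and $L=J\cap G_{E',r^+}$. By \eqref{chain}, $L$ normalizes $G_{E,r^+}$. So $G_{E',r^+}=L\,G_{E,r^+}$ and $e_{E'}=e_L\star e_E$. Therefore
\[
e_J\star h_{E'}=e_J\star e_{E'}\star h_E=e_J\star e_L\star e_E\star h_E=e_J\star h_E . \qedhere
\]
\end{proof}

\begin{cor}\label{stable}
Let $x$ be a point of a facet $K$, and let $\Sigma$ be a finite subcomplex that is star-shaped about $x$.
\begin{itemize}
\item[(i)] $e_K\star S_\Sigma=h_K$.
\item[(ii)] For $s\ge r$, the function $e_{G_{x,s^+}}\star S_\Sigma$ is the same for all such $\Sigma$ that contain every point within distance $(s-r)/c$ of $x$.
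\end{itemize}
\end{cor}

\begin{proof}
By \eqref{star}, the set of facets of $\Sigma$ is a union of fibers of the map $F\mapsto F^x$. By Proposition \ref{cancel}, the only fibers that can contribute to $e_{G_{x,s^+}}\star S_\Sigma$ are those over $K$ and over facets $D$ with $d(x,D)<(s-r)/c$. Each $\Sigma$ in (ii) contains all of these fibers, which proves (ii).

If $s=r$, only the fiber over $K$ remains. It consists of all the faces of $K$, by Lemma \ref{fiber}(ii). So
\[
e_K\star S_\Sigma=\sum_{E\preceq K}(-1)^{\dim E}\,e_K\star h_E=h_K\sum_{E\preceq K}(-1)^{\dim E}=h_K . \qedhere
\]
\end{proof}

\section{The Euler--Poincar\'e distributions}\label{sums}

For an associate class $\cC$ and a finite subcomplex $\Sigma$, put
\[
S^{\cC}_\Sigma=\sum_{F\subset\Sigma}(-1)^{\dim F}e^{\cC}_F .
\]

\begin{thm}[Moy--Savin]\label{main}
Let $\mathbf G$ be a connected absolutely quasisimple group over a non-archimedean local field, let $N\ge1$, and let $r\in\frac1N\bZ$ be positive. For each associate class $\cC$ there is a distribution $\bD^{\cC}$ on $G$ such that, for all $f\in\Cic(G)$ and $x\in\cB$,
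\begin{equation}\label{limit}
f\star\bD^{\cC}=f\star S^{\cC}_\Sigma
\end{equation}
whenever $\Sigma$ is a finite subcomplex that is star-shaped about $x$ and contains a sufficiently large metric ball about $x$. In particular, for any chamber $C_0$, \eqref{limit} holds with $\Sigma=\Ball(C_0,m)$ for all large $m$. These distributions have the following properties.
\begin{itemize}
\item[(i)] $\bD^{\cC}$ is $G$-invariant.
\item[(ii)] $\bD^{\cC}$ is essentially compact.
\item[(iii)] $\bD^{\cC}\star e_K=e^{\cC}_K$ for every facet $K$. For every pair $(K,\xi)$, cuspidal or not, $\bD^{\cC}\star e_{K,\xi}$ is $e_{K,\xi}$ if $\cC(K,\xi)=\cC$, and is zero otherwise.
\item[(iv)] $\bD^{\cC}\star\bD^{\cC}=\bD^{\cC}$, and $\bD^{\cC}\star\bD^{\cC'}=0$ for $\cC'\ne\cC$.
\item[(v)] $\sum_{\cC}\bD^{\cC}=\sum_{F\subset\cB_N}(-1)^{\dim F}e_F=P_{\le r}$, the middle sum being understood as in \eqref{limit}.
\end{itemize}
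\end{thm}

\begin{proof}
By Lemma \ref{compat}, Section \ref{key} applies to $h_F=e^{\cC}_F$. Given $f$ and $x$, choose $s\ge r$ with $f=f\star e_{G_{x,s^+}}$. By Corollary \ref{stable}(ii), the function $f\star S^{\cC}_\Sigma$ is the same for all finite subcomplexes $\Sigma$ that are star-shaped about $x$ and contain the ball of radius $(s-r)/c$ about $x$.

By Lemma \ref{exhaust}(ii), the finite convex subcomplexes form a directed set that exhausts $\cB$. All sufficiently large ones are among the $\Sigma$ just described. So $f\star S^{\cC}_\Sigma$ is eventually constant on this directed set, for every $f$. Evaluating at $1$ shows that the functions $S^{\cC}_\Sigma$ converge along it to a distribution $\bD^{\cC}$, and this distribution satisfies \eqref{limit} for every $x$. Lemma \ref{exhaust}(i) gives the assertion about $\Ball(C_0,m)$.

(i) Conjugation by $g$ carries $S^{\cC}_\Sigma$ to $S^{\cC}_{g\Sigma}$, and $g$ permutes the finite convex subcomplexes.

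(ii) Invariance gives $\bD^{\cC}\star f=f\star\bD^{\cC}$, which lies in $\Cic(G)$ by \eqref{limit}.

(iii) Take $x\in K$. By \eqref{limit} and Corollary \ref{stable}(i), we have $\bD^{\cC}\star e_K=e_K\star\bD^{\cC}=e^{\cC}_K$. Convolving with $e_{K,\xi}$ gives the second assertion.

(iv) By (iii), $e^{\cC}_F\star\bD^{\cC'}$ is $e^{\cC}_F$ if $\cC'=\cC$, and is zero otherwise. So for large convex $\Sigma$, the function
\[
f\star\bD^{\cC}\star\bD^{\cC'}=f\star S^{\cC}_\Sigma\star\bD^{\cC'}
\]
equals $f\star S^{\cC}_\Sigma=f\star\bD^{\cC}$ in the first case, and is zero in the second.

(v) There are finitely many classes and $\sum_{\cC}e^{\cC}_F=e_F$, which gives the first equality. Put $P=\sum_{\cC}\bD^{\cC}$, so that $P\star e_K=e_K$ for all $K$ by (iii). On an irreducible representation of depth at most $r$, some $e_K$ acts nontrivially, so $P$ acts by $1$. On any other irreducible representation every $e_F$ acts by zero. Then every $f\star P$ acts by zero, by \eqref{limit}, and hence so does $P$. Thus $P=P_{\le r}$.
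\end{proof}

\noindent{\sc Remark.} The construction of $\bD^{\cC}$, parts (i) and (ii), and the first formula of (iii) use only that the family $(e^{\cC}_F)$ is compatible and $G$-equivariant. Any such family $h=(h_F)$ thus gives an element $\bD^h$ of the Bernstein center with $\bD^h\star e_F=h_F$. Conversely, an element $z$ of the center gives the family $h_F=z\star e_F$, and then $\bD^h=z\star P_{\le r}$ by (v). These families are therefore in bijection with the elements of the center divisible by $P_{\le r}$. For split groups this is the description of the depth $r$ center in \cite{BCa,BCb}.

\end{document}
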